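\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand*\mc[1]{\mathcal{#1}}
\newcommand*\mf[1]{\mathfrak{#1}}
\newcommand*\nest{\sqsubseteq}
\newcommand*\Stab{\operatorname{Stab}}
\newcommand*\Hull{\operatorname{Hull}}
\newcommand*\dX{d_X}
\newcommand*\EE{\mathbb{E}}
\newcommand*\PP{\mathbb{P}}

\title[Floyd Boundaries of Hierarchically Hyperbolic Groups]{The Floyd Boundary Detects Relative Hyperbolicity of Hierarchically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hierarchically hyperbolic group with non-trivial Floyd boundary is relatively hyperbolic. This answers a question of Olshanskii, Osin, and Sapir for all hierarchically hyperbolic groups, and in particular for all virtually compact special groups. We also prove that every hierarchically hyperbolic group is hyperbolic relative to a canonical collection of subgroups that are not themselves relatively hyperbolic, and that its Floyd boundary is the Bowditch boundary of this collection. The main ingredient is an entropy estimate for random walks on finite subsets of the Floyd boundary.
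\end{abstract}

\maketitle

\section{Introduction}

A relatively hyperbolic group is negatively curved away from finitely many conjugacy classes of peripheral subgroups \cite{Gro,Bow}. To verify any of the standard definitions, one has to know these subgroups in advance. It is much harder to decide whether a given group admits \emph{some} peripheral structure, and a group that does admit one need not have a smallest one. For example, Behrstock, Dru\c{t}u, and Mosher showed that every peripheral structure on Dunwoody's inaccessible group can be refined further \cite{BDM}.

The \emph{hierarchically hyperbolic groups} (HHGs) of Behrstock, Hagen, and Sisto include the mapping class groups and the compact special groups \cite{BHS1,BHS2}. In these groups the failure of hyperbolicity is confined to a family of product regions, so one expects relative hyperbolicity to be decided by the way these regions fit together. Russell proved that an HHG is relatively hyperbolic if its structure has \emph{isolated orthogonality}, and that a clean HHG is relatively hyperbolic only if it admits such a structure \cite{Rus}. Abbott, Behrstock, and Russell, extending work of Behrstock and Hagen on cubulated groups \cite{BH}, characterized relative hyperbolicity by the limit sets of subgroups in the HHS boundary \cite{ABR}. In both criteria the peripheral structure is part of the hypothesis: it enters as the isolating domains in the first, and as a collection of hierarchically quasiconvex subgroups in the second. Criteria that \emph{find} the peripheral structure are known for families with a finite combinatorial description, such as Coxeter groups \cite{BHSC} and graphs of multicurves \cite{RV}.

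There is a classical candidate for an intrinsic test. Give each edge of the Cayley graph at distance $n$ from the identity the length $f(n)$, where $f$ is a summable function such as $(n+1)^{-2}$. The points added by metric completion form the \emph{Floyd boundary} $\partial_fG$ \cite{Flo}, which is \emph{non-trivial} if it has more than two points. Gerasimov proved that non-elementary relatively hyperbolic groups have non-trivial Floyd boundary \cite{Ger}. Olshanskii, Osin, and Sapir asked for the converse \cite[Problem 7.11]{OOS}; see also \cite[Conjecture A]{Yan} and \cite[Question 1]{Lev}. Levcovitz proved that thick groups have trivial Floyd boundary \cite{Lev}, which gives a positive answer in any class of groups known to be either thick or relatively hyperbolic. Our main result gives a positive answer for all HHGs, without appealing to such a dichotomy. We call $f$ \emph{subexponential} if $f(n)^{1/n}\to1$.

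\begin{thm}[The Floyd boundary detects relative hyperbolicity]\label{thm:main}
Let $G$ be a hierarchically hyperbolic group that is not virtually cyclic. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is hyperbolic relative to a collection of proper subgroups.
\item $\partial_fG$ is non-trivial for every subexponential Floyd function $f$.
\item $\partial_fG$ is non-trivial for some Floyd function $f$.
\end{enumerate}
\end{thm}

Conditions (ii) and (iii) mention neither a hierarchy structure nor any subgroups. For clean HHGs, Theorem \ref{thm:main} and \cite[Corollary 1.2]{Rus} show that they also decide whether $G$ admits a structure with isolated orthogonality.

The peripheral structure that our proof produces is the smallest possible one. Thus the behavior of Dunwoody's group cannot occur among HHGs.

\begin{thm}[The canonical peripheral structure]\label{thm:canonical}
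Every hierarchically hyperbolic group $G$ is hyperbolic relative to a finite collection $\mc H$ of infinite subgroups, possibly empty or equal to $\{G\}$, with the following properties.
\begin{enumerate}[(i)]
\item If $G$ is hyperbolic relative to $\mc K$, then each member of $\mc H$ is conjugate into a member of $\mc K$.
\item No member of $\mc H$ is relatively hyperbolic.
\end{enumerate}
The collection $\mc H$ is unique up to conjugating its members.
\end{thm}

Yang showed that a relatively hyperbolic group need not act geometrically finitely on its Floyd boundary \cite{Yan}. For HHGs the action is geometrically finite, and the boundary is the same for all subexponential $f$.

\begin{cor}[The Floyd boundary of an HHG]\label{cor:boundary}
Let $G$ be a hierarchically hyperbolic group that is not virtually cyclic, and let $\mc H$ be as in Theorem \ref{thm:canonical}. For every subexponential Floyd function $f$, the Floyd boundary $\partial_fG$ is equivariantly homeomorphic to the Bowditch boundary $\partial(G,\mc H)$.
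\end{cor}

To our knowledge, all three statements are new even for compact special groups. They follow from a theorem about \emph{visibility compactifications}, that is, equivariant compactifications in which quasi-geodesics far from the identity are small (Definition \ref{defn:visibility}). Every Floyd completion is of this kind.

\begin{thm}[Visibility produces a peripheral structure]\label{thm:visibility}
Let $G$ be an infinite hierarchically hyperbolic group and $\overline G$ be a visibility compactification of $G$. Then $G$ is hyperbolic relative to a finite, possibly empty, collection of infinite subgroups, each of which has exactly one accumulation point in $\overline G$.
\end{thm}

The proof begins with the observation that each product region converges to a single point of $\overline G$. The stabilizers of these points are the natural candidates for peripheral subgroups, and the difficulty is to show that they are quasiconvex. They are almost malnormal, but we have no general way to pass from malnormality to quasiconvexity; compare Swarup's question \cite[Question 1.8]{Bes}. We therefore take the union of the product regions converging to a point $p$ and repeatedly fill in short geodesics. We must show that this process stops.

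If it does not, we obtain larger and larger finite graphs inside the orbit of $p$ whose lifts to $G$ are uniformly non-amenable. We run a random walk on these graphs and pass to a limit. Visibility implies that the past steps of the limiting walk determine its current position in the boundary. Hence $n$ steps reveal only $o(n)$ bits of information about the starting point, and we show that this contradicts non-amenability. The comparison of entropy with spectral radius is modeled on the inequality of Avez \cite{Ave}; see also \cite{KV}. The passage to a limit follows Benjamini and Schramm \cite{BS}.

Section \ref{sec:background} collects background. Section \ref{sec:regions} studies the boundary points of product regions, and Section \ref{sec:networks} contains the entropy argument. We show that the filling process stops in Section \ref{sec:closure} and deduce the results above in Section \ref{sec:relhyp}.

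\section{Background}\label{sec:background}

Throughout, $G$ is a finitely generated group with a word metric $d$, and $|g|=d(1,g)$.

\subsection{Relative Hyperbolicity}

A graph is \emph{fine} if, for each $n$, each edge lies in only finitely many circuits of length $n$. We use Bowditch's definition of relative hyperbolicity \cite{Bow}; see \cite{Hru} for its equivalence with the others.

\begin{defn}[Relatively hyperbolic group]\label{defn:relhyp}
The group $G$ is \emph{hyperbolic relative to} $\mc H$ if it acts on a connected, fine, hyperbolic graph with finite edge stabilizers and finitely many orbits of edges, and $\mc H$ represents the conjugacy classes of infinite vertex stabilizers. We call $G$ \emph{relatively hyperbolic} if this holds for a possibly empty collection $\mc H$ of proper subgroups.
\end{defn}

We use the following standard facts about such a pair $(G,\mc H)$.
\begin{enumerate}[(R1)]
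\item The collection $\mc H$ is almost malnormal and its members are finitely generated \cite[Propositions 2.29 and 2.36]{Osi}.
\item If $H\in\mc H$ is hyperbolic relative to $\mc K$, then $G$ is hyperbolic relative to $(\mc H-\{H\})\cup\mc K$ \cite[Corollary 1.14]{DS}.
\item An infinite subgroup with only one accumulation point in the Bowditch compactification $G\cup\partial(G,\mc H)$ is conjugate into a member of $\mc H$ \cite{Bow}.
\end{enumerate}
We also use that coning off a family of uniformly quasiconvex subsets of a hyperbolic graph gives a hyperbolic graph \cite[Proposition 2.6]{KR}.

\subsection{Floyd Boundaries and Visibility}

A \emph{Floyd function} is a positive, non-increasing, summable function $f$ on $\mathbb N$ with $f(n+1)/f(n)$ bounded away from zero. The completion $\overline G_f=G\cup\partial_fG$ described in the introduction is compact, and $G$ acts on it by homeomorphisms \cite{Flo,Kar}.

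\begin{thm}[The Floyd map; {\cite{Ger}, \cite[Theorem A]{GP}}]\label{thm:floydmap}
Suppose $G$ is not virtually cyclic and is hyperbolic relative to a collection $\mc H$ of proper subgroups. If $f$ is subexponential, then the identity of $G$ extends to a continuous equivariant surjection $\overline G_f\to G\cup\partial(G,\mc H)$. Each conical point has a single preimage. The preimage of a parabolic point is the set of accumulation points of its stabilizer in $\overline G_f$.
\end{thm}

\begin{defn}[Visibility compactification]\label{defn:visibility}
A \emph{visibility compactification} of $G$ is a compact metric space $(\overline G,\sigma)$ containing $G$ as an open, dense, discrete subset, such that:
\begin{enumerate}[(i)]
\item left translation extends to an action of $G$ on $\overline G$ by homeomorphisms;
\item for all $\lambda\geq1$ and $\epsilon>0$ there is $r$ such that every $(\lambda,\lambda)$--quasi-geodesic of $G$ that avoids the $r$--ball about $1$ has $\sigma$--diameter at most $\epsilon$.
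\end{enumerate}
For $h\in G$, we write $\sigma_h(x,y)=\sigma(h^{-1}x,h^{-1}y)$.
\end{defn}

By (ii), elements of $G$ that are a bounded distance apart and far from $h$ are $\sigma_h$--close. In particular, subsets of $G$ at finite Hausdorff distance have the same accumulation points.

The fact that $\overline G_f$ satisfies (ii) is Karlsson's lemma \cite{Kar}. Indeed, if $\gamma(0)$ is a point of $\gamma$ closest to $1$, then $|\gamma(t)|\geq\frac13\bigl(|\gamma(0)|+d(\gamma(0),\gamma(t))\bigr)$. The Floyd length of $\gamma$ is therefore at most a constant multiple of a tail of $\sum f(n)$.

\subsection{Hierarchically Hyperbolic Groups}

We use the axioms and notation of \cite[Section 2]{Rus}; see also \cite{BHS2}. Thus $\mf S$ is the set of domains, $S$ is the $\nest$--maximal domain, $E$ is the hierarchy constant, and $d_W$ is the distance between projections to $CW$. A domain $W$ is \emph{unbounded} if $CW$ is. The standard product region of $W$ is
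\[P_W=\{x: d_V(x,\rho^W_V)\leq E\text{ whenever $V\pitchfork W$, or $W\nest V$ and $V\neq W$}\}.\]

We work with the \emph{maximized} structure of Abbott, Behrstock, and Durham.

\begin{thm}[Maximization; {\cite[Theorem 3.7]{ABD}}, see also {\cite[Section 2]{ABR}}]\label{thm:max}
Every HHG has a coarsely $G$--equivariant HHS structure with the bounded domain dichotomy and the following properties.
\begin{enumerate}[(i)]
\item Each $W\neq S$ is orthogonal to an unbounded domain, and $P_W$ is uniformly quasi-isometric to a product of two unbounded connected graphs.
\item $CS$ is obtained from the Cayley graph by joining every two points of $P_W$ by an edge, for each $W\neq S$.
\end{enumerate}
\end{thm}

From now on, a \emph{product region} is any translate $gP_W$ with $g\in G$ and $W\neq S$. Let $X$ be the graph obtained from the Cayley graph by joining every two elements of each product region by an edge, and let $\dX$ be its metric. The group $G$ acts on $X$ by isometries. By coarse equivariance, $gP_W$ and $P_{gW}$ are at uniformly bounded Hausdorff distance. Hence the identity of $G$ is a quasi-isometry between $X$ and $CS$, and $X$ is hyperbolic. There are constants $\lambda$, $D$, and $\beta$ with the following properties.
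\begin{enumerate}[(H1)]
\item Any $x,y\in G$ are joined by a $(\lambda,\lambda)$--quasi-geodesic of $G$ that passes within $\dX$--distance $D$ of every point of every $X$--geodesic from $x$ to $y$. One takes a hierarchy path \cite[Theorem 4.4]{BHS2}.
\item If $W\neq S$ and both $d_W(x,x')$ and $d_W(y,y')$ exceed $E$, then any $X$--geodesics $[x,x']$ and $[y,y']$ come within $D$ of each other. This is the bounded geodesic image axiom.
\item Finite subgroups of $G$ have order at most $\beta$, since they fall into finitely many conjugacy classes \cite{HHP}.
\end{enumerate}

\section{Product Regions at Infinity}\label{sec:regions}

Until the end of Section \ref{subsec:fine}, $G$ is an infinite HHG, $(\overline G,\sigma)$ is a visibility compactification, and $M=\overline G-G$. If there are no product regions, then $G$ is hyperbolic and Theorem \ref{thm:visibility} holds with the empty collection. We therefore assume there is at least one.

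\subsection{Limit points of product regions}

\begin{lem}[Product regions converge]\label{lem:converge}
Each product region $P$ has a unique accumulation point $p(P)\in M$. There is a function $\tau_0$ tending to $0$ at infinity such that $\sigma_h(x,p(P))\leq\tau_0(d(h,x))$ for all product regions $P$, all $x\in P$, and all $h\in G$.
\end{lem}

\begin{proof}
The family of product regions is $G$--invariant, so we may take $h=1$. By visibility, it suffices to join any $x,x'\in P$ with $|x|,|x'|\geq r$ by at most four uniform quasi-geodesics whose distance from $1$ tends to infinity with $r$, uniformly in $P$.

Let $o\in P$ be closest to $1$. If $|o|\geq r/2$, any uniform quasi-geodesic in $P$ will do. Otherwise $x$ and $x'$ are at distance at least $r/2$ from $o$. Since $|z|\geq d(o,z)/2$ for all $z\in P$, it is enough to stay in $P$ and far from $o$.

Identify $P$ with a product of unbounded graphs, and choose $(a_*,b_*)$ with both coordinates far from those of $o$. One coordinate of $x=(a,b)$, say $a$, is far from that of $o$. The geodesics from $(a,b)$ to $(a,b_*)$ and from $(a,b_*)$ to $(a_*,b_*)$ then stay far from $o$. We join $x'$ to $(a_*,b_*)$ in the same way.
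\end{proof}

Let $\Pi\subseteq M$ be the set of all the points $p(P)$. For $p\in\Pi$, let $\Sigma(p)$ be the union of the product regions converging to $p$. Note that $g\Sigma(p)=\Sigma(gp)$.

\begin{lem}[Local finiteness]\label{lem:locfin}
Each $g\in G$ lies in $\Sigma(p)$ for only finitely many $p\in\Pi$. In particular, $\Pi$ is countable and consists of finitely many $G$--orbits.
\end{lem}

\begin{proof}
Write $p_W=p(P_W)$. If $U\perp V$ and $U$ is unbounded, then partial realization gives points of $P_U\cap P_V$ with arbitrary projection to $CU$. The intersection is therefore unbounded, and $p_U=p_V$. If $V\nest W\neq S$, an unbounded domain orthogonal to $W$ is also orthogonal to $V$, so $p_V=p_W$.

We may assume $g=1$. If $1\in\Sigma(p)$, then $p=p_W$ for some $W\neq S$ with $P_W$ uniformly close to $1$. The set $P_W\cup\{1\}$ has uniformly bounded projection to each domain that is neither nested in nor orthogonal to $W$. Choose $\kappa$ larger than this bound, the constant of the bounded domain dichotomy, and the threshold of the distance formula.

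The region $P_W$ is unbounded and uniformly coarsely connected. By the uniqueness axiom, there is $R$ independent of $W$ such that $d_V(1,x)\geq\kappa$ for some domain $V$ and some $x\in P_W$ with $|x|\leq R$. This $V$ is unbounded and is nested in or orthogonal to $W$, so $p=p_V$. By the distance formula, only finitely many $V$ satisfy $d_V(1,x)\geq\kappa$ for some $x$ with $|x|\leq R$.
\end{proof}

The estimate of Lemma \ref{lem:converge} extends to any point $g$ on a $(\lambda,\lambda)$--quasi-geodesic with endpoints in $\Sigma(p)$. Indeed, $g$ divides the quasi-geodesic into two halves. If both meet the $r$--ball about $h$, then $d(h,g)$ is bounded by a linear function of $r$. So when $d(h,g)$ is large, one half is far from $h$ and has small $\sigma_h$--diameter, and its endpoint in $\Sigma(p)$ is $\sigma_h$--close to $p$. Hence there is a function $\tau$ tending to $0$ at infinity such that
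\[\sigma_h(g,p)\leq\tau(d(h,g))\]
for all such $g$ and $p$ and all $h\in G$. We fix this function.

\begin{defn}[Core of a boundary point]
The \emph{core} of $m\in M$ is
\[C(m)=\{g\in G:\sigma_h(g,m)\leq\tau(d(h,g))\text{ for all }h\in G\}.\]
Let $N=\{m\in M:1\in C(m)\}$, so that $C(m)=\{g:g^{-1}m\in N\}$.
\end{defn}

Cores are close in spirit to the horospheres of Gerasimov and Potyagailo \cite{GP2}.

\begin{lem}[Properties of cores]\label{lem:cores}
The set $N$ is compact, and the following hold.
\begin{enumerate}[(i)]
\item If $p\in\Pi$, then $C(p)$ contains $\Sigma(p)$ and every $(\lambda,\lambda)$--quasi-geodesic with endpoints in $\Sigma(p)$.
\item If $m\neq m'$, then $C(m)\cap C(m')$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
The set $N$ is defined by closed conditions, and (i) holds by the choice of $\tau$. If $g\in C(m)\cap C(m')$, then $\sigma(m,m')\leq2\tau(|g|)$, which bounds $|g|$ when $m\neq m'$.
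\end{proof}

\subsection{Rigidity of steps}

The graph $X$ is not locally finite. The results of this subsection take the place of local finiteness.

A \emph{polygon} is a cyclic sequence of elements of $G$ in which each consecutive pair $(x,x')$, called a \emph{side}, either satisfies $d(x,x')\leq1$ or carries a \emph{label} $m\in M$ with $x,x'\in C(m)$. When we consider sequences of polygons, we suppress the index of the sequence.

\begin{lem}[Long sides have matching labels]\label{lem:polygon}
Consider a sequence of polygons with a bounded number of sides, each with a chosen side $(x_0,x_0')$ such that $d(x_0,x_0')\to\infty$. After passing to a subsequence, there are $r\geq2$ and distinct labeled sides $(x_i,x_i')$, for $i\in\mathbb Z/r$, starting with the chosen one, such that $d(x_i',x_{i+1})$ is bounded and the labels $m_i$ satisfy
\[\sigma_{x_{i+1}}(m_i,m_{i+1})\to0\quad\text{for all }i.\]
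\end{lem}

\begin{proof}
Pass to a subsequence in which the number of sides is constant and the distance between any two vertices either is bounded or tends to infinity. This divides the vertices into clusters of bounded diameter. The chosen side joins two different clusters, and the rest of the polygon leads back from the second to the first. Erasing loops from this route gives a cycle of sides $(x_i,x_i')$ that visits no cluster twice. These sides are long, so they are labeled.

Put $h=x_{i+1}$. Every endpoint of these sides other than $x_i'$ and $x_{i+1}$ is at distance tending to infinity from $h$. Therefore the $\sigma_h$--distance between consecutive terms of
\[m_{i+1},\ x_{i+1}',\ x_{i+2},\ m_{i+2},\ x_{i+2}',\ \dots,\ x_i,\ m_i\]
tends to $0$, either by the definition of a core or by visibility.
\end{proof}

A \emph{$T$--step} is a pair $(y,s)\in N\times G$ with $s^{-1}y\in N$ and $\dX(1,s)\leq T$.

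\begin{prop}[Rigidity of steps]\label{prop:rigid}
Let $(y_k,s_k)$ be $T$--steps with $y_k\to a$ and $s_k^{-1}y_k\to b$. Then $s_k^{-1}a=b$ for all large $k$. If $|s_k|\to\infty$, then $a\in\Pi$.
\end{prop}

\begin{proof}
The hypotheses pass to subsequences, so it suffices to prove the conclusion along some subsequence. If $s_k$ has a constant subsequence, this follows from continuity. Assume then that $|s_k|\to\infty$.

An $X$--geodesic from $1$ to $s_k$, closed up by the side $(s_k,1)$, is a polygon. We label $(s_k,1)$ by $y_k$, and we label each edge that comes from a product region $P$ by $p(P)$. Apply Lemma \ref{lem:polygon} with $(x_0,x_0')=(s_k,1)$ and $m_0=y_k$.

For $1\leq i<r-1$, both $x_{i+1}^{-1}m_i$ and $x_{i+1}^{-1}m_{i+1}$ are points $p\in\Pi$ for which $\Sigma(p)$ meets a fixed ball about $1$. There are finitely many such points by Lemma \ref{lem:locfin}, so $m_i=m_{i+1}$ for large $k$. Write $m$ for the common label $m_1=\dots=m_{r-1}$.

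In the same way, $x_1$ and $m$ range over finite sets, and $\sigma_{x_1}(y_k,m)\to0$. Hence $m=a$ for large $k$, and $a\in\Pi$. Finally, $s_k^{-1}m$ ranges over a finite set and $\sigma(s_k^{-1}m,s_k^{-1}y_k)\to0$, so $s_k^{-1}m=b$ for large $k$.
\end{proof}

\begin{cor}\label{cor:rigid}
Fix $T\geq0$.
\begin{enumerate}[(i)]
\item Any $a,b\in N$ have neighborhoods $U,V$ in $N$ such that $s^{-1}a=b$ for every $T$--step $(y,s)$ with $y\in U$ and $s^{-1}y\in V$.
\item For each $y\in N$, the set $\{s^{-1}y:(y,s)\text{ is a $T$--step}\}$ is finite.
\item For all but finitely many $y\in N$, at most $\beta$ elements $s\in\Stab(y)$ satisfy $\dX(1,s)\leq T$.
\end{enumerate}
\end{cor}

\begin{proof}
A failure of (i) would give a sequence contradicting Proposition \ref{prop:rigid}. So would a failure of (ii), by taking $y_k=y$ and a convergent sequence of distinct points $s_k^{-1}y$.

For (iii), apply (i) with $a=b$ to obtain a neighborhood $U_a$ of each $a\in N$, and cover $N$ by finitely many of these. If $y\in U_a-\{a\}$, the elements $s$ in question lie in $\Stab(y)\cap\Stab(a)$. This subgroup is contained in the finite set $C(y)\cap C(a)$, so its order is at most $\beta$.
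\end{proof}

\section{Expanding Networks Are Bounded}\label{sec:networks}

In this section we show that large finite subsets of $N$ cannot have uniformly non-amenable lifts to $G$.

\begin{defn}[Expanding network]
A \emph{$(T,K)$--network} consists of a finite set $Y\subseteq N$, a subset $Y^\circ\subseteq Y$, and, for each $y\in Y^\circ$, $T$--steps $(y,s_1(y)),\dots,(y,s_K(y))$ with $s_i(y)^{-1}y\in Y$.

For $m\in M$, the \emph{lift} of the network at $m$ is $\widetilde Y_m=\{g\in G:g^{-1}m\in Y\}$. If $g^{-1}m\in Y^\circ$, the \emph{successors} of $g$ are the elements $gs_i(g^{-1}m)\in\widetilde Y_m$. An element $g$ of a subset $A\subseteq\widetilde Y_m$ is \emph{interior} if $g^{-1}m\in Y^\circ$ and all successors of $g$ lie in $A$.

The network is \emph{expanding} if, in every finite subset of every lift, at most half of the elements are interior.
\end{defn}

\begin{thm}[Expanding networks are bounded]\label{thm:networks}
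For all $T$, $K$, and $e$, there is an upper bound on $|Y|$ among expanding $(T,K)$--networks with $|Y-Y^\circ|\leq e$.
\end{thm}

The proof occupies the rest of the section. Suppose that $Y_k$ is a sequence of such networks with $|Y_k|\to\infty$. Put $s_i(y)=1$ for $y\in Y_k-Y_k^\circ$, and choose $y\in Y_k$ uniformly at random. After passing to a subsequence, the tuple
\[\bigl(y,\ s_1(y)^{-1}y,\dots,s_K(y)^{-1}y,\ s_1(y),\dots,s_K(y)\bigr)\]
converges in distribution, in the compact space $N^{K+1}\times(G\cup\{\infty\})^K$, to a random tuple $(a,b_1,\dots,b_K,s_1,\dots,s_K)$. Here $G\cup\{\infty\}$ is the one-point compactification.

Each point in the support of the limit is a limit of tuples from the networks. By Proposition \ref{prop:rigid}, almost surely every $b_i$ lies in the orbit of $a$, and $a\in\Pi$ whenever some $s_i=\infty$. Let $\theta=\PP(a\in\Pi)$. We treat the cases $\theta>0$ and $\theta=0$ separately.

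\subsection{The limit charges product regions}

Assume $\theta>0$. As $\Pi$ is countable and $G$--invariant, there is a finite set $Q\subseteq\Pi\cap N$ with
\[\PP(a,b_1,\dots,b_K\in Q)>\tfrac34\theta.\]
Choose pairwise disjoint closed neighborhoods of the points of $Q$, so small that Corollary \ref{cor:rigid}(i) applies to every ordered pair of them and their union $U$ satisfies $\PP(a\in U)<\frac32\theta$. For $y\in U$, let $\alpha(y)$ be the point of $Q$ whose neighborhood contains $y$.

Let $Y'=(Y_k\cap U)-Q$. Call $y\in Y'$ \emph{stable} if $y\in Y_k^\circ$ and $s_i(y)^{-1}y\in U$ for all $i$. By the portmanteau theorem, and because $|Q|$ and $e$ are fixed, more than half of the points of $Y'$ are stable when $k$ is large. Fix such a $k$. If $y$ is stable and $s=s_i(y)$, then
\begin{equation}\label{eq:alpha}
\alpha(s^{-1}y)=s^{-1}\alpha(y).
\end{equation}
Since $y\neq\alpha(y)$, this also shows that $s^{-1}y\in Y'$.

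Partition $Y'$ according to the $G$--orbit of the pair $(y,\alpha(y))$. In some part, more than half of the points are stable. Fix $y$ in this part and put
\[A=\{g\in G: g^{-1}y\in Y'\text{ and }\alpha(g^{-1}y)=g^{-1}\alpha(y)\}.\]
This is a subset of the lift at $y$. It lies in $C(y)\cap C(\alpha(y))$, so it is finite. The map $g\mapsto g^{-1}y$ sends $A$ onto our part, and its fibers are cosets of $\Stab(y)\cap\Stab(\alpha(y))$, so they all have the same size. By \eqref{eq:alpha}, each element of $A$ over a stable point is interior. Thus more than half of the elements of $A$ are interior, a contradiction.

\subsection{The entropy argument}

Assume now that $\theta=0$, so that almost surely every $s_i$ lies in $G$. Put
\[c=\frac1{32K^2}\qquad\text{and}\qquad\eta=\frac c{20}.\]
Given a finite symmetric set $F\subseteq G$ containing $1$, call $y\in Y_k$ \emph{bad} if $y\notin Y_k^\circ$ or some $s_i(y)\notin F$. We can choose $F$ so that the proportion of bad points is at most $\eta$ for all large $k$. Let $q=|F|$.

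Let $\Omega=Y_k\times G$. For $x=(y,g)\in\Omega$ and $s\in F$, write $xs=(s^{-1}y,gs)$, and join $x$ to $xs$ by an edge whenever $xs\in\Omega$. The point $gy$ is constant along edges, and $\Omega$ is thereby the disjoint union of all the lifts of $Y_k$. The projection $\Omega\to Y_k$ is a covering of $F$--labeled graphs, where $y$ is joined to $s^{-1}y$. We call a vertex of $\Omega$ bad if its projection is.

In a finite component of $\Omega$, every vertex that is not bad is interior, so at least half of the vertices are bad. The same then holds in the component of $Y_k$ that it covers. We delete all such components from $Y_k$. This removes at most $2\eta|Y_k|$ points and does not increase the proportion of bad points. We may therefore assume that every component of $\Omega$ is infinite.

Consider the following random walk on $\Omega$. At $x$, choose a letter $s\in F$ uniformly; move to $xs$ if $xs\in\Omega$, and stay at $x$ otherwise. Its transition matrix $W$ is symmetric. It projects to a walk on $Y_k$ for which the uniform measure is stationary and reversible. The \emph{move} made at a given time is the chosen letter if it was accepted, and $1$ otherwise.

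\medskip
\noindent\textbf{Step 1: a spectral gap.}
We use a version of the discrete Cheeger inequality \cite{Dod}. For finitely supported $\phi\colon\Omega\to[0,\infty)$, put
\[\mc D(\phi)=\sum_{x\in\Omega}\ \sum_{s\in F,\ xs\in\Omega}\bigl(\phi(x)-\phi(xs)\bigr)^2
\qquad\text{and}\qquad
\mc B(\phi)=\sum_{x\text{ bad}}\phi(x)^2.\]
At least half of the elements of any finite subset of $\Omega$ are bad or have a successor outside the subset. Applying this to the sets $\{\phi^2>t\}$ and integrating over $t>0$ gives
\[\tfrac12\|\phi\|^2\leq\mc B(\phi)+\sum_{x\text{ not bad}}\ \sum_{x'}\max\{0,\phi(x)^2-\phi(x')^2\},\]
where $x'$ runs over the $K$ successors of $x$. Each term of the double sum is at most
\[2\phi(x)\,|\phi(x)-\phi(x')|\leq\frac{\phi(x)^2}{4K}+4K\bigl(\phi(x)-\phi(x')\bigr)^2.\]
It follows that $\|\phi\|^2\leq16K^2\bigl(\mc B(\phi)+\mc D(\phi)\bigr)$.

Let $W'$ be obtained from $W$ by subtracting $1/(2q)$ from the diagonal entry of each bad vertex. Since $1\in F$, the symmetric matrix $W'$ has non-negative entries, so its norm on $\ell^2(\Omega)$ can be computed using non-negative $\phi$. We have $\langle\phi,(I-W')\phi\rangle=(\mc B(\phi)+\mc D(\phi))/(2q)$, and therefore
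\begin{equation}\label{eq:gap}
\|W'\|\leq1-c/q\leq e^{-c/q}.
\end{equation}
Let $J$ be the number of times, among the first $n$, at which the walk is at a bad vertex and the letter $1$ is chosen. Then
\begin{equation}\label{eq:FK}
(W')^n(x,x')=\EE_x\bigl[2^{-J};\ \text{the walk is at $x'$ at time $n$}\bigr].
\end{equation}

\medskip
\noindent\textbf{Step 2: the moves carry little information about the starting point.}
The stationary walk on $Y_k$, together with its moves, is a random element of the compact space $(N\times F)^{\mathbb Z}$. Pass to a subsequence along which it converges in distribution to a process $(m_j,\omega_j)_{j\in\mathbb Z}$. The limit is stationary and reversible, and $m_{j+1}=\omega_j^{-1}m_j$.

We claim that $m_0$ is almost surely determined by the past moves $(\omega_j)_{j<0}$. All components of $\Omega$ are infinite, so from any vertex the walk visits $r+1$ distinct vertices in its next $r$ moves with probability at least $q^{-r}$. The probability that $\ell r$ consecutive moves have at most $r$ distinct partial products is thus at most $(1-q^{-r})^\ell$. This bound passes to the limit. Hence the set of elements $g_j=(\omega_{-j}\cdots\omega_{-1})^{-1}$, for $j\geq0$, is almost surely infinite.

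Since $g_j^{-1}m_0=m_{-j}\in N$, all the $g_j$ lie in $C(m_0)$. By Lemma \ref{lem:cores}(ii), no other core contains them all. So the nested compact sets $\{m\in N:g_1,\dots,g_j\in C(m)\}$ shrink to $m_0$, and $m_0$ is a measurable function of the past moves.

Write $\mathsf H$ for Shannon entropy, and let $I_n$ be the mutual information between $m_0$ and $(\omega_0,\dots,\omega_{n-1})$. Given $\omega_0,\dots,\omega_{j-1}$, the points $m_0$ and $m_j$ determine each other. By the chain rule and stationarity,
\[I_n=\sum_{j=0}^{n-1}\Bigl(\mathsf H(\omega_0\mid\omega_{-j},\dots,\omega_{-1})-\mathsf H(\omega_0\mid m_0,\omega_{-j},\dots,\omega_{-1})\Bigr).\]
By martingale convergence and the claim, both entropies in the summand converge to $\mathsf H(\omega_0\mid(\omega_j)_{j<0})$. Therefore $I_n=o(n)$.

Let $\nu$ be the law of $m_0$. For a word $w\in F^n$ that occurs as $(\omega_0,\dots,\omega_{n-1})$ with positive probability, let $g_w\in G$ be its product and let $\nu_w$ be the conditional law of $m_0$ given $w$. The conditional law of $m_n$ is then $g_w^{-1}\nu_w$. Let $u_w$ and $u_w'$ be the densities of $\nu_w$ and $g_w^{-1}\nu_w$ with respect to $\nu$. Put $\epsilon=c/(4q)$, and call $(w,m)$ \emph{typical} if
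\[u_w(m)\leq e^{\epsilon n}\qquad\text{and}\qquad u'_w(g_w^{-1}m)\leq e^{\epsilon n}.\]
For the random word $w=(\omega_0,\dots,\omega_{n-1})$, the variable $\log u_w(m_0)$ has expectation $I_n$. Its negative part has expectation at most $1$, because $u\log(1/u)\leq1$. By reversibility, the same holds for $\log u'_w(m_n)$. By Markov's inequality, $(w,m_0)$ fails to be typical with probability at most $2(I_n+1)/(\epsilon n)$.

We fix $n$ so large that this probability is less than $1/10$ and $e^{\epsilon n}>2$.

\medskip
\noindent\textbf{Step 3: comparing the two estimates.}
For distinct $y,m\in N$, the set $C(y)\cap C(m)$ is finite and contains $1$. Let $\chi_{y,m}$ be the uniform probability measure on it. Whenever both sides are defined,
\begin{equation}\label{eq:chi}
\chi_{g^{-1}y,\,g^{-1}m}(g^{-1}z)=\chi_{y,m}(z).
\end{equation}
Define $\psi\colon\Omega\to[0,1]$ by
\[\psi(y,g)=\frac1{|Y_k|}\int_{N-\{y\}}\chi_{y,m}(g^{-1})\,d\nu(m).\]
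Then $\sum_\Omega\psi\leq1$, so $\sqrt\psi$ has norm at most $1$ in $\ell^2(\Omega)$.

Now perform the following experiment.
\begin{enumerate}[(a)]
\item Choose $y\in Y_k$ uniformly, choose $n$ letters, and run the walk on $Y_k$ from $y$. Let $w$ be the resulting word of moves.
\item If $\nu_w$ is defined, choose $m$ with law $\nu_w$, using fresh randomness.
\item If $m\neq y$, choose $z\in G$ with law $\chi_{y,m}$. Lift the walk to a path in $\Omega$ from $x_0=(y,z^{-1})$ to $x_n=(g_w^{-1}y,z^{-1}g_w)$.
\end{enumerate}
The experiment \emph{succeeds} if all three stages are carried out and $(w,m)$ is typical.

As $k\to\infty$, the law of $(w,m)$ converges in total variation to the law of $(w,m_0)$ from Step 2, since $F^n$ is finite. The densities $u_w$ are bounded by a constant $C_n$, so the probability that $m=y$ is at most $C_n\nu(Y_k)/|Y_k|$, which tends to $0$. Thus, for large $k$, the experiment succeeds with probability at least $4/5$. Moreover $\EE J\leq\eta n/q$, so $J\leq cn/(2q)$ with probability at least $9/10$. Consequently,
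\begin{equation}\label{eq:lower}
\EE\bigl[2^{-J};\ \text{success}\bigr]\geq\tfrac12e^{-cn/(2q)}.
\end{equation}

On the other hand, fix $y$, $z$, and the $n$ letters. The probability that the experiment makes these choices and succeeds is
\[\frac{q^{-n}}{|Y_k|}\int\chi_{y,m}(z)\,d\nu_w(m),\]
where the integral is over those $m\neq y$ for which $(w,m)$ is typical. The bound on $u_w$ shows that this is at most $q^{-n}e^{\epsilon n}\psi(x_0)$. Substituting $m'=g_w^{-1}m$, and using \eqref{eq:chi} and the bound on $u_w'$, shows that it is also at most $q^{-n}e^{\epsilon n}\psi(x_n)$. It is therefore at most the geometric mean of these two numbers. Summing over all choices with the weight $2^{-J}$, and applying \eqref{eq:FK} and \eqref{eq:gap}, we obtain
\[\EE\bigl[2^{-J};\ \text{success}\bigr]\leq e^{\epsilon n}\bigl\langle\sqrt\psi,(W')^n\sqrt\psi\bigr\rangle\leq e^{\epsilon n-cn/q}.\]
Together with \eqref{eq:lower}, this gives $e^{\epsilon n}\leq2$, contrary to the choice of $n$. This completes the proof of Theorem \ref{thm:networks}.\qed

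\section{Convex Closures of Product Regions}\label{sec:closure}

We now enlarge each $\Sigma(p)$ to a union of quasiconvex sets, and use Theorem \ref{thm:networks} to show that the enlargement is finite modulo $\Stab(p)$. In this section, all distances, geodesics, and Gromov products $(x\mid y)_o$ are taken in $X$.

\subsection{The closure process}

For $p\in\Pi$, let $\Hull(p)$ be the set of elements of $C(p)$ within $D$ of a geodesic with endpoints in $\Sigma(p)$. By (H1) and Lemma \ref{lem:cores}(i), it is at Hausdorff distance at most $D$ from the union of these geodesics. The sets $\Hull(p)$ are therefore uniformly quasiconvex.

Fix an integer $\delta\geq\max\{1,D\}$ such that each $\Hull(p)$ is $\delta$--quasiconvex, geodesic triangles are $\delta$--slim, and
\[(x\mid z)_o\geq\min\{(x\mid y)_o,(y\mid z)_o\}-\delta\]
for all $x,y,z,o$. Put $\Lambda=1000\delta$.

\begin{defn}[Convex closure]
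Let $Z_0(p)=\Sigma(p)$. Obtain $Z_{k+1}(p)$ from $Z_k(p)$ by adding each $z\in\Hull(p)$ for which there exist $z^+,z^-\in Z_k(p)$ with
\[\Lambda\leq\dX(z,z^\pm)\leq20\Lambda\qquad\text{and}\qquad(z^+\mid z^-)_z\leq3\delta.\]
The \emph{convex closure} of $\Sigma(p)$ is $Z(p)=\bigcup_kZ_k(p)$. The \emph{rank} of $z\in Z(p)$ is the least $k$ with $z\in Z_k(p)$. Each $z\in Z(p)-\Sigma(p)$ has two \emph{parents} $z^\pm$ as above, of smaller rank. The \emph{components} of $Z(p)$ are the classes of the equivalence relation generated by $\dX(z,z')\leq10\Lambda$.
\end{defn}

The construction is equivariant: $gZ_k(p)=Z_k(gp)$ for all $g\in G$.

\begin{lem}[Components are quasiconvex]\label{lem:qc}
Each component of $Z(p)$ is $2\Lambda$--quasiconvex.
\end{lem}

\begin{proof}
We first show that a geodesic $\gamma$ with endpoints in $Z(p)$ that lies within $6\Lambda$ of $Z(p)$ in fact lies within $2\Lambda$ of $Z(p)$. Let $x\in\gamma$ be more than $2\Lambda$ from both endpoints. On each side of $x$, let $x^\pm$ be the point of $\gamma$ at distance $10\Lambda$ from $x$, and choose $z^\pm\in Z(p)$ within $6\Lambda$ of it. If $\gamma$ ends sooner, let $x^\pm=z^\pm$ be the endpoint. By slimness of the quadrilateral with vertices $z^-,x^-,x^+,z^+$, the point $x$ is within $2\delta$ of a geodesic $[z^-,z^+]$. Choose $z\in\Hull(p)$ within $\delta$ of $x$. Then $z$ and $z^\pm$ satisfy the conditions in the definition, so $z\in Z(p)$.

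Now let $z_0,\dots,z_n$ be points of $Z(p)$ with consecutive distances at most $10\Lambda$. If $[z_0,z_{n-1}]$ lies within $2\Lambda$ of $Z(p)$, then $[z_0,z_n]$ lies within $5\Lambda+\delta$ of $Z(p)$ by slimness, and hence within $2\Lambda$ by the first paragraph. By induction, every geodesic between two points of a component lies within $2\Lambda$ of $Z(p)$. Points of $Z(p)$ within $2\Lambda$ of consecutive vertices of the geodesic are at most $4\Lambda+1$ apart, so they all belong to that same component.
\end{proof}

\subsection{The process stops}

The reason that an unending process would produce expansion is that $Z(p)$ must branch everywhere away from $\Sigma(p)$. A long unbranched segment could never have acquired its first point. Put $L=3000\Lambda$.

For a basepoint $o$, write $\|u\|=\dX(o,u)$. Induction on $\ell$, removing the first term each time, shows that
\begin{equation}\label{eq:chain}
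\begin{gathered}
\text{if }(u_j\mid u_{j+1})_o\geq\|u_j\|-t\text{ and }\|u_{j+1}\|\geq\|u_j\|+\delta\text{ for }0\leq j<\ell,\\
\text{then }(u_0\mid u_\ell)_o\geq\|u_0\|-t-\delta.
\end{gathered}
\end{equation}

\begin{lem}[Branching]\label{lem:branch}
Let $o\in G$ be a basepoint and let $u\in Z_k(p)$ satisfy $\dX(u,\Sigma(p))>L$. Then there exist $v_1,v_2\in Z_k(p)$ within $L$ of $u$ such that
\[\|v_i\|\geq\|u\|+\Lambda,\qquad(u\mid v_i)_o\geq\|u\|-6\delta,\qquad(v_1\mid v_2)_o\leq\min\{\|v_1\|,\|v_2\|\}-\Lambda/10.\]
\end{lem}

\begin{proof}
All points in this proof lie within $L$ of $u$, so they all have parents. By hyperbolicity, one of the two parents $z'$ of a point $z$ satisfies $(o\mid z')_z\leq4\delta$. For this parent,
\[(z\mid z')_o\geq\|z\|-4\delta\qquad\text{and}\qquad\|z'\|\geq\|z\|+\Lambda-8\delta.\]
Starting at $u$, pass to such a parent $100$ times. By \eqref{eq:chain}, we reach $x\in Z_k(p)$ within $2000\Lambda$ of $u$ with $\|x\|\geq\|u\|+90\Lambda$ and $(u\mid x)_o\geq\|u\|-5\delta$. Any $v$ within $70\Lambda$ of $x$ satisfies $\|v\|\geq(x\mid v)_o\geq\|u\|+20\Lambda$, and hence satisfies the first two required inequalities.

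Let $w$ be a point of least rank in $Z(p)$ among those within $50\Lambda$ of $x$. Its parents $w^\pm$ are more than $50\Lambda$ from $x$, so $\dX(x,w)>30\Lambda$. The four points $x,w,w^+,w^-$ lie in $Z_k(p)$ and are within $70\Lambda$ of $x$. Suppose that no two of them satisfy the third inequality. Then any two of them satisfy
\[\dX(v,v')<\bigl|\|v\|-\|v'\|\bigr|+\Lambda/5.\]
Since $\dX(w^+,w^-)\geq\dX(w,w^+)+\dX(w,w^-)-6\delta$, the numbers $\|w^+\|$ and $\|w^-\|$ must lie on opposite sides of $\|w\|$. Each differs from $\|w\|$ by at least $4\Lambda/5$ and at most $20\Lambda$, whereas $\|x\|$ differs from $\|w\|$ by more than $29\Lambda$. So one of them, say $\|w^+\|$, lies between $\|w\|$ and $\|x\|$. This gives
\[\dX(x,w^+)<\dX(x,w)-4\Lambda/5+\Lambda/5<50\Lambda,\]
a contradiction.
\end{proof}

\begin{prop}[The closure is cofinite]\label{prop:stops}
For each $p\in\Pi$, the set $Z(p)$ consists of finitely many $\Stab(p)$--orbits.
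\end{prop}

\begin{proof}
The map $z\mapsto z^{-1}p$ identifies the $\Stab(p)$--orbits in $C(p)$ with points of $N$. Call $\dX(z,\Sigma(p))$ the \emph{depth} of $z$. There are finitely many orbits of depth $0$ by Lemma \ref{lem:locfin}. By Corollary \ref{cor:rigid}(ii), there are then finitely many orbits in $C(p)$ of any bounded depth. In particular, each $Z_k(p)$ consists of finitely many orbits, and it suffices to show that depth is bounded on $Z(p)$. Suppose it is not. We will build expanding networks that contradict Theorem \ref{thm:networks}.

\medskip
\noindent\textbf{The vertex sets.}
Let $Z_k^*\subseteq Z_k(p)$ be a maximal union of $\Stab(p)$--orbits such that distinct orbits are more than $20\delta$ apart. Every point of $Z_k(p)$ is within $20\delta$ of $Z_k^*$. Put $Y_k=\{z^{-1}p:z\in Z_k^*\}$. Passing to a parent changes depth by at most $20\Lambda$, and doing so repeatedly ends in $\Sigma(p)$. Hence the number of different depths that occur in $Z_k^*$ tends to infinity, and $|Y_k|\to\infty$.

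Fix $n$ such that $2^n\geq2\beta T$, where $T=(n+1)L$. Let $Y_k^\circ$ be the set of $y=z^{-1}p\in Y_k$ such that $z$ has depth greater than $T+L$ and at most $\beta$ elements $s\in\Stab(y)$ satisfy $\dX(1,s)\leq20\delta$. By the first paragraph and Corollary \ref{cor:rigid}(iii), $|Y_k-Y_k^\circ|$ is bounded independently of $k$.

\medskip
\noindent\textbf{The successors.}
For each $y\in Y_k^\circ$, choose $z\in Z_k^*$ with $y=z^{-1}p$, and take $z$ as the basepoint. Apply Lemma \ref{lem:branch} to the parent $z^+$, then to the two resulting points, and so on for $n$ generations. This gives $2^n$ points of $Z_k(p)$ within $nL+20\Lambda$ of $z$.

By \eqref{eq:chain}, if $w$ descends from $v$ in this construction, then $(v\mid w)_z\geq\|v\|-7\delta$. Suppose $w_1$ and $w_2$ descend from the two points $v_1$ and $v_2$ produced by one application of the lemma. Then hyperbolicity gives $(w_1\mid w_2)_z\leq(v_1\mid v_2)_z+2\delta$, so
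\[\dX(w_1,w_2)\geq\Lambda/5-4\delta>40\delta.\]
Replace each of our $2^n$ points by a point of $Z_k^*$ within $20\delta$ of it. We obtain a set $V^+\subseteq Z_k^*$ of $2^n$ distinct points $v$, each satisfying $\dX(z,v)\leq T$ and $(z^+\mid v)_z\geq\Lambda-27\delta$.

Construct $V^-$ from $z^-$ in the same way. Since $(z^+\mid z^-)_z\leq3\delta$, we have $(v^+\mid v^-)_z\leq5\delta$ for all $v^\pm\in V^\pm$. It follows that, for every $o\in G$,
\begin{equation}\label{eq:outward}
(o\mid v)_z\leq6\delta\quad\text{for all $v\in V^+$ or for all $v\in V^-$.}
\end{equation}
Let the elements $s_i(y)$ be the $z^{-1}v$ for $v\in V^+\cup V^-$. This makes $Y_k$ a $(T,2^{n+1})$--network. Its lift at $p$ is $Z_k^*$, and its other non-empty lifts are translates of this one. By $\Stab(p)$--invariance, \eqref{eq:outward} holds for the successors of every element of $Z_k^*$ lying over $Y_k^\circ$.

\medskip
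\noindent\textbf{Expansion.}
Let $A\subseteq Z_k^*$ be finite and fix $o\in G$. We count the pairs $(z,v)$ in which $z$ is interior to $A$ and $v$ is a successor of $z$ with $(o\mid v)_z\leq6\delta$. By \eqref{eq:outward}, each interior $z$ occurs in at least $2^n$ pairs.

Suppose $(z,v)$ and $(z',v)$ are two such pairs with $\dX(z,v)=\dX(z',v)=t$. Then $(z\mid o)_v$ and $(z'\mid o)_v$ are at least $t-6\delta$, so $(z\mid z')_v\geq t-7\delta$ and $\dX(z,z')\leq14\delta$. Hence $z$ and $z'$ lie in the same orbit, and $z^{-1}z'\in\Stab(z^{-1}p)$. By the definition of $Y_k^\circ$, there are at most $\beta$ pairs with a given $v$ and $t$. As $1\leq t\leq T$, each $v\in A$ occurs in at most $\beta T$ pairs.

The number of interior elements is therefore at most $2^{-n}\beta T|A|\leq|A|/2$. So each $Y_k$ is expanding, contradicting Theorem \ref{thm:networks}.
\end{proof}

\section{The Canonical Peripheral Structure}\label{sec:relhyp}

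\subsection{A fine hyperbolic graph}\label{subsec:fine}

\begin{proof}[Proof of Theorem \ref{thm:visibility}]
Build a graph $\Gamma$ from the Cayley graph of $G$ as follows. For each $p\in\Pi$ and each component of $Z(p)$, add a \emph{cone vertex} joined to every element of the component. We verify that the action of $G$ on $\Gamma$ satisfies Definition \ref{defn:relhyp}.

\medskip
\noindent\textbf{Orbits and stabilizers:}
Every edge has an endpoint in $G$, so edge stabilizers are finite. Since $\Pi$ has finitely many orbits, Proposition \ref{prop:stops} shows that $1\in Z(p)$ for only finitely many $p\in\Pi$. Thus each element of $G$ has finite valence in $\Gamma$, and there are finitely many orbits of edges.

\medskip
\noindent\textbf{Hyperbolicity:}
Each product region lies in a single component. Hence $\Gamma$ is quasi-isometric to the graph obtained from $X$ by coning off the components. This graph is hyperbolic, because the components are uniformly quasiconvex by Lemma \ref{lem:qc}.

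\medskip
\noindent\textbf{Fineness:}
Since elements of $G$ have finite valence, it suffices to bound $d(x,x')$ in terms of $n$ whenever $x$ and $x'$ are the two neighbors of a cone vertex on a circuit of length $n$. Suppose there is no such bound for some $n$.

Each circuit defines a polygon, in which a passage through the cone vertex of a component of $Z(p)$ is a side labeled $p$. Lemma \ref{lem:polygon} gives sides $(x_i,x_i')$, for $i\in\mathbb Z/r$, with labels $m_i$, such that $d(x_0,x_0')\to\infty$, each $d(x_i',x_{i+1})$ is bounded, and $\sigma_{x_{i+1}}(m_i,m_{i+1})\to0$.

Both $x_{i+1}^{-1}m_i$ and $x_{i+1}^{-1}m_{i+1}$ belong to the finite set of $p\in\Pi$ for which $Z(p)$ meets a fixed ball of $G$. So the labels $m_i$ are eventually all equal. A circuit does not repeat a cone vertex, so our sides lie in distinct components of a single convex closure. Distinct components are more than $10\Lambda$ apart in $X$. By Lemma \ref{lem:qc}, the $X$--geodesics $\gamma_i=[x_i,x_i']$ are pairwise more than $6\Lambda$ apart.

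Let $W\neq S$ be a domain. If $d_W(x_0,x_0')>E$, then (H2) gives $d_W(x_i,x_i')\leq E$ for all $i\neq0$. Since the gaps $d(x_i',x_{i+1})$ are bounded, going around the cycle bounds $d_W(x_0,x_0')$, independently of $W$ and of the circuit.

The $\gamma_i$ and the gaps form a geodesic $2r$--gon in $X$, so $\gamma_0$ lies within $2r\delta$ of the other sides. The $2r\delta$--neighborhood of a gap has bounded diameter. The $2r\delta$--neighborhood of $\gamma_i$, for $i\neq0$, meets $\gamma_0$ in a set of bounded diameter, since otherwise slimness of quadrilaterals would bring $\gamma_0$ and $\gamma_i$ within $2\delta$ of each other. Hence $\dX(x_0,x_0')$ is bounded, and so is $d_S(x_0,x_0')$. By the uniqueness axiom, $d(x_0,x_0')$ is bounded, a contradiction.

\medskip
Thus $G$ is hyperbolic relative to representatives of the infinite stabilizers of cone vertices. If $H$ is such a stabilizer, for a component of $Z(p)$ containing $z$, then $Hz\subseteq C(p)$. The set $C(p)$ accumulates only at $p$, and $H$ is at finite Hausdorff distance from $Hz$. So $p$ is the only accumulation point of $H$.
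\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) holds, then the Bowditch boundary is infinite, and Theorem \ref{thm:floydmap} gives (ii). Clearly (ii) implies (iii). If (iii) holds, apply Theorem \ref{thm:visibility} to $\overline G_f$. The group $G$ accumulates at every point of $\partial_fG$, so the resulting peripheral subgroups are proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
If $G$ is virtually cyclic, take $\mc H=\emptyset$. Otherwise, let $f$ be any subexponential Floyd function, and let $\mc H$ be given by applying Theorem \ref{thm:visibility} to $\overline G_f$.

Suppose $G$ is hyperbolic relative to $\mc K$. To prove (i), we may assume that $G\notin\mc K$. By Theorem \ref{thm:floydmap}, each $H\in\mc H$ has only one accumulation point in $G\cup\partial(G,\mc K)$. By (R3), it is conjugate into a member of $\mc K$.

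Suppose some $H\in\mc H$ is hyperbolic relative to a collection $\mc K$ of proper subgroups. By (R2) and (i), $H$ is conjugate into a member of $(\mc H-\{H\})\cup\mc K$. As $H$ is infinite and $\mc H$ is almost malnormal, this member must belong to $\mc K$ and the conjugating element must lie in $H$. Then the member equals $H$, a contradiction. This proves (ii).

If two collections satisfy (i), then each member of either is conjugate into a member of the other. By almost malnormality, the two collections agree up to conjugacy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boundary}]
The previous proof applies to every subexponential $f$. By uniqueness, every conjugate of a member of $\mc H$ therefore has a single accumulation point in $\overline G_f$. If $\mc H=\{G\}$, both boundaries are a point. Otherwise, Theorem \ref{thm:floydmap} shows that the Floyd map $\partial_fG\to\partial(G,\mc H)$ is a continuous equivariant bijection of compact metric spaces.
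\end{proof}

\subsection{A question about thickness}

In Coxeter groups, the subgroups in the minimal peripheral structure are thick \cite{BHSC}. We do not prove this for general HHGs. Our argument uses that the set $N$ is closed, so that it contains limits of the boundary points of product regions, whereas thickness only sees finite chains of infinite intersections. By Theorem \ref{thm:main}, asking whether every non-relatively hyperbolic HHG is thick amounts to asking for a converse to Levcovitz's theorem.

\begin{ques}
Is every hierarchically hyperbolic group whose Floyd boundary is a single point for $f(n)=(n+1)^{-2}$ thick?
\end{ques}

\end{document}
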